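\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\T}{\mathtt{o}}
\newcommand{\e}{\mathtt{e}}
\newcommand{\br}{\mathtt{br}}
\newcommand{\on}{\mathrm{on}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Word}{\mathbf{W}}
\newcommand{\Front}{\mathbf{F}}
\newcommand{\Lw}{\mathcal{L}_{\mathrm{w}}}
\newcommand{\Lf}{\mathcal{L}_{\mathrm{leaf}}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Degrees of Unsafety for Word and Frontier Languages\\ of Higher-Order Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

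\begin{document}
\maketitle

\begin{abstract}
Asada and Kobayashi proved that the word languages of order-$(n+1)$ grammars are the frontier languages of order-$n$ tree grammars, without assuming safety. We refine their theorem by the \emph{degree} of a grammar, which bounds the order of the variables that violate safety: word grammars of order $n+1$ and degree $d+1$ correspond exactly to tree grammars of order $n$ and degree $d$. Hence violations by ground variables can be removed from word grammars of every order. We then show that this is the limit: there is a word language of order $3$ and degree $2$ that no safe grammar of any order generates. This settles the safety problem for nondeterministic word languages at all orders. The best previous separation was at order $7$.
\end{abstract}

\section{Introduction}

In a higher-order grammar, non-terminals take trees and functions as arguments. The classical theory of these grammars~\cite{Damm} assumes a syntactic condition called \emph{safety}. One of its basic results is the frontier theorem: the safe word languages of order $n+1$ are obtained by reading the leaves of the safe tree languages of order $n$. Asada and Kobayashi~\cite{AK16} proved the theorem with safety dropped on both sides, and later gave a translation of polynomial size~\cite{AK20}.

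These results do not say how unsafe the resulting tree grammar has to be. The strongest conceivable form of the frontier theorem would produce a \emph{safe} tree grammar from an arbitrary word grammar. That form is equivalent to the statement that safety does not restrict word languages. It is true for word grammars of order $2$~\cite{AMO,AK16}. Uezato~\cite{Uezato} recently refuted it at order $7$ by a complexity argument, leaving orders $3$ to $6$ open.

This paper proves two results. The first is a graded frontier theorem. Say that a grammar has degree at most $d$ if only variables of order less than $d$ violate safety. We show that passing from words to frontiers lowers both the order and the degree by one. The theorem of~\cite{AK16} is the case of maximal degree. The case of minimal degree strengthens Damm's theorem and extends the result of~\cite{AMO} to all orders: word grammars of degree $1$ generate only safe languages.

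The second result is that the tree grammar cannot be made safe in any other case. We give a tree grammar of order $2$ and degree $1$ whose frontier language has no safe grammar of any order. So safety restricts word languages already at order $3$, which is optimal. All order-$3$ word languages are context-sensitive~\cite{KIT,AK16}, so the method of~\cite{Uezato} cannot reach this order. We use monadic second-order logic (MSO) instead. We isolate a property of infinite trees that our language forces, that passes down the Caucal hierarchy, and that fails at its bottom.

Section~\ref{sec:pre} gives the definitions and states both theorems. Sections~\ref{sec:step1} and~\ref{sec:step2} present the two transformations that establish the first, and Section~\ref{sec:sep} is devoted to the second. Applications and related work follow in Sections~\ref{sec:app} and~\ref{sec:rel}, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

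\section{Preliminaries}\label{sec:pre}

\begin{definition}[types and grammars]
Types are given by $\kappa::=\T\mid\kappa\to\kappa'$, with $\ord(\T)=0$ and $\ord(\kappa\to\kappa')=\max(\ord(\kappa)+1,\ord(\kappa'))$. Terms of type $\T$ are \emph{ground}. We write $\kappa^j\to\kappa'$ for the type with $j$ arguments of type $\kappa$. A type $\kappa_1\to\dots\to\kappa_m\to\T$ is \emph{homogeneous} if all $\kappa_i$ are homogeneous and $\ord(\kappa_1)\ge\dots\ge\ord(\kappa_m)$.

A \emph{grammar} has finitely many terminals, of types $\T^j\to\T$, finitely many typed non-terminals, a ground start symbol $S$, and finitely many rules $A\,x_1\cdots x_m\to t$. Here $t$ is a ground applicative term over the terminals, the non-terminals and the \emph{parameters} $x_i$. A non-terminal may have any number of rules. Rewriting is outside-in: a step applies a rule to a non-terminal that has only terminals above it. A closed ground term \emph{generates} the finite trees of terminals to which it rewrites. The \emph{order} of a grammar is the largest order of a non-terminal.
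\end{definition}

Replace the rules $A\,\bar x\to t_1,\dots,A\,\bar x\to t_k$ of each $A$ by the single rule $A\,\bar x\to{+}\,t_1\,(\cdots({+}\,t_k\,\bot))$, where $+$ and $\bot$ are new terminals. The resulting deterministic scheme unfolds to one possibly infinite tree, the \emph{value tree} of the grammar, which determines the generated trees. Every scheme has a homogeneously typed scheme of the same order with the same tree~\cite{ParysHom}. We therefore assume that all types are homogeneous.

A \emph{word grammar} has unary terminals, called letters, and a nullary terminal $\e$. Its language $\Lw(\G)$ consists of the words $a_1\cdots a_j$ such that $S$ generates $a_1(\cdots(a_j\,\e))$. A \emph{tree grammar} has nullary letters, $\e$, and a binary terminal $\br$. Its frontier language $\Lf(\G)$ is obtained by reading the leaves of each generated tree from left to right and erasing $\e$. A tree grammar is \emph{clean} if $\e$ occurs in no generated tree other than the tree $\e$. The frontier theorem of~\cite{AK16} is about clean grammars.

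\begin{definition}[degree]
A \emph{violation} is a pair $(x,u)$, where $u$ occurs as the argument of an application in the right-hand side of a rule, $x$ is a parameter occurring in $u$, and $\ord(x)<\ord(u)$. The \emph{degree} of a grammar is the least $d\ge0$ such that $\ord(x)<d$ for all violations $(x,u)$.

We write $\Word(n,d)$ for the class of languages of word grammars of order at most $n$ and degree at most $d$. We write $\Front(n,d)$ for the class of frontier languages of clean tree grammars with the same bounds.
\end{definition}

Degree $0$ is safety in the sense of~\cite{KNU}; see~\cite{ParysHom} for the comparison with Damm's definition. In a grammar of order $n\ge1$, arguments have order at most $n-1$, so the degree is at most $n-1$.

\begin{example}\label{ex:one}
Let $G:(\T\to\T)\to\T$ and $H:\T\to\T\to\T$. The rule $F\,x\to G\,(H\,x)$ has the single violation $(x,H\,x)$, so it is allowed at degree $1$.
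\end{example}

Our main theorems are as follows.

\begin{theorem}\label{th:graded}
$\Word(n+1,d+1)=\Front(n,d)$ for all $n\ge1$ and $d\ge0$.
\end{theorem}

\begin{theorem}\label{th:sep}
There is a language $L_\star$ in $\Front(2,1)=\Word(3,2)$ that belongs neither to $\Word(m,0)$ nor to $\Front(m,0)$, for any $m$.
\end{theorem}

For $d=n-1$ the degree bounds in Theorem~\ref{th:graded} are vacuous, and we recover the theorem of~\cite{AK16}. The inclusion from right to left needs only an inspection of their construction.

\begin{lemma}\label{lem:conv}
Let $\G$ be a tree grammar of order at most $n\ge1$ and degree at most $d$. Then $\Lf(\G)\in\Word(n+1,d+1)$. If $\G$ is safe, then $\Lf(\G)\in\Word(n+1,0)$.
\end{lemma}
\begin{proof}
Replace $\T$ by $\T\to\T$ in all types, and make the letters unary. Replace $\e$ and $\br$ by non-terminals with rules $E\,x\to x$ and $\mathit{Br}\,f\,g\,x\to f(g\,x)$. Apply both sides of every original rule to a new ground parameter, and start from $S'\to S\,\e$. The result generates $\Lf(\G)$~\cite[full version, Appendix C]{AK16}. Every original parameter and argument gains exactly one in order, and the new arguments are ground. So the violations are the original ones, raised by one order.
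\end{proof}

The other inclusion follows from Theorems~\ref{th:step1} and~\ref{th:step2} below. Their proofs use the standard adequacy of least-fixed-point semantics, in the following form.

\begin{fact}\label{fact:adequacy}
Interpret $\T$ by a complete lattice and arrow types by continuous functions. Interpret each terminal by a map that preserves all joins in each argument separately. Interpret the non-terminals by the least solution of their rules, taking the join over alternative rules. Then the value of a closed ground term is the join of the values of the trees it generates.
\end{fact}

\section{Step 1: lowering the order and the degree}\label{sec:step1}

Let $\G$ be a word grammar. A term of type $\T^k\to\T$ denotes a map on languages of the form
\[
(Y_1,\dots,Y_k)\mapsto C_0\cup C_1Y_1\cup\dots\cup C_kY_k ,
\]
so it can be replaced by ground terms for the coefficients $C_j$. The difficulty is that a ground parameter $x$ may be hidden inside a functional argument. To compute the coefficient of $x$, we must switch off all other ways of ending the word. Each function is therefore passed in two versions: in one, the word endings captured by its closure are \emph{on}, and in the other they are \emph{off}. This decomposition follows the idea of~\cite{AK20}. We arrange it so that all components of a term have the same order, which is what controls the degree.

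Every type has the form $\kappa=\kappa_1\to\dots\to\kappa_m\to\T^k\to\T$ with all $\kappa_i$ non-ground. Put $k(\kappa)=k$ and
\[
\kappa^\dagger=(\kappa_1^\dagger)^{k(\kappa_1)+2}\to\dots\to(\kappa_m^\dagger)^{k(\kappa_m)+2}\to\T .
\]
This type is homogeneous, and $\ord(\kappa^\dagger)=\ord(\kappa)-1$ for $\kappa\ne\T$. Each non-terminal or non-ground parameter $\varphi:\kappa$ is replaced by symbols $\varphi_\on,\varphi_\off,\varphi_1,\dots,\varphi_{k(\kappa)}$ of type $\kappa^\dagger$. We add a ground non-terminal $\Omega$ without rules, and a non-terminal $\mathit{Or}$ with rules $\mathit{Or}\,x\,y\to x$ and $\mathit{Or}\,x\,y\to y$.

A \emph{mode} $\mu$ sends each such $\varphi$ to $\varphi_\on$ or $\varphi_\off$. It sends $\e$ and each ground parameter to $\e$ or $\Omega$. The mode $\off$ always takes the second option. For $t:\kappa$ we define terms $t^\mu$ and $t^j$ ($1\le j\le k(\kappa)$) of type $\kappa^\dagger$. For symbols,
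\[
\varphi^\mu=\mu(\varphi),\quad \varphi^j=\varphi_j,\quad x^\mu=\mu(x),\quad \e^\mu=\mu(\e),\quad a^\mu=\Omega,\quad a^1=a .
\]
If $u$ is non-ground, with numbered components $u^1,\dots,u^l$, then
\[
(s\,u)^\mu=s^\mu\,u^\mu\,u^\off\,u^1\cdots u^l,\qquad (s\,u)^j=s^j\,u^\off\,u^\off\,u^1\cdots u^l .
\]
If $u$ is ground, then $s$ has order $1$ by homogeneity, and
\[
(s\,u)^\mu=\mathit{Or}\;s^\mu\,(\br\,s^1\,u^\mu),\qquad (s\,u)^j=s^{j+1}.
\]
Consider a rule $F\,\bar\varphi\,x_1\cdots x_k\to t$, where $x_1,\dots,x_k$ are the ground parameters. Let $\Phi$ list the replacements of $\bar\varphi$. The rule becomes
\[
F_\on\,\Phi\to t^{\mu_\on},\qquad F_\off\,\Phi\to t^{\mu_0},\qquad F_j\,\Phi\to t^{\mu_j}\quad(1\le j\le k).
\]
These modes differ from $\off$ as follows. The mode $\mu_0$ switches on the parameters $\bar\varphi$. The mode $\mu_\on$ switches on $\bar\varphi$, all non-terminals, and $\e$. The mode $\mu_j$ only sends $x_j$ to $\e$. Let $\G^\dagger$ be the resulting tree grammar, with start symbol $S_\on$.

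\begin{example}
The rule of Example~\ref{ex:one} yields, among others,
\[
F_1\to G_\off\;(\mathit{Or}\,H_\off\,(\br\,H_1\,\e))\;(\mathit{Or}\,H_\off\,(\br\,H_1\,\Omega))\;H_2 .
\]
The parameter $x$ has disappeared, and the violation with it.
\end{example}

The next theorem is proved in Appendix~\ref{app:step1}.

\begin{theorem}\label{th:step1}
If $\G$ has order at most $n+1$, where $n\ge1$, and degree at most $d+1$, then $\G^\dagger$ has order at most $n$ and degree at most $d$. Moreover, $\Lf(\G^\dagger)=\Lw(\G)$.
\end{theorem}

\section{Step 2: making the grammar clean}\label{sec:step2}

Now let $\G$ be a tree grammar. The cleaning transformation of~\cite{AK16} deletes unused arguments. This may lower the order of a parameter and so create violations. We instead specialise terms by their values in a finite model, as in~\cite{SW}, which keeps every order unchanged.

Let $\mathbb B_\T=\{0<1\}$, and let $\mathbb B_{\kappa\to\kappa'}$ consist of the monotone functions. Interpret $\br$ by conjunction, $\e$ by $1$, and letters by $0$. Write $\lfloor t\rfloor_\beta$ for the value of $t$ under a valuation $\beta$ of the parameters. By Fact~\ref{fact:adequacy}, a closed ground term has value $1$ exactly when it generates a tree all of whose leaves are $\e$.

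For $\kappa=\kappa_1\to\dots\to\kappa_m\to\T$, fix an enumeration of the finite nonempty set $I(\kappa)=\mathbb B_{\kappa_1}\times\dots\times\mathbb B_{\kappa_m}$, and put
\[
\kappa^\ddagger=(\kappa_1^\ddagger)^{\#I(\kappa_1)}\to\dots\to(\kappa_m^\ddagger)^{\#I(\kappa_m)}\to\T .
\]
Each non-terminal or parameter $\varphi:\kappa$ is replaced by symbols $\varphi_\iota:\kappa^\ddagger$, one for each $\iota\in I(\kappa)$. For $t:\kappa$ and $\iota\in I(\kappa)$, define $t^{\beta,\iota}$ by
\begin{gather*}
\varphi^{\beta,\iota}=\varphi_\iota,\qquad a^{\beta,()}=a,\qquad \e^{\beta,()}=\Omega,\qquad \br^{\beta,(b,b')}=\mathit{Br}_{b,b'},\\
(s\,u)^{\beta,\iota}=s^{\beta,(\lfloor u\rfloor_\beta,\iota)}\;(u^{\beta,\iota'})_{\iota'\in I(\kappa')}\qquad\text{for }u:\kappa'.
\end{gather*}
Again $\Omega$ has no rules. The other new non-terminals have the rules
\[
\mathit{Br}_{b,b'}\,x\,y\to\br\,x\,y,\qquad \mathit{Br}_{1,b'}\,x\,y\to y,\qquad \mathit{Br}_{b,1}\,x\,y\to x .
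\]
A rule $F\,x_1\cdots x_m\to t$ gives, for each $\iota=(b_1,\dots,b_m)$, the rule $F_\iota\,\Phi\to t^{\beta,()}$, where $\beta(x_i)=b_i$ and $\Phi$ lists the replaced parameters. A new start symbol has the rule $S'\to S_{()}$, and also $S'\to\e$ if $\lfloor S\rfloor=1$. Call the result $\G^\ddagger$. The next theorem is proved in Appendix~\ref{app:step2}.

\begin{theorem}\label{th:step2}
If $\G$ has order at most $n\ge1$ and degree at most $d$, then so does $\G^\ddagger$. Moreover, $\G^\ddagger$ is clean and $\Lf(\G^\ddagger)=\Lf(\G)$.
\end{theorem}

\section{A frontier language without a safe grammar}\label{sec:sep}

\subsection{The language}

Our grammar maintains a list of words. It can put a fresh word in front, delete the \emph{second} word, or extend the second word by a prefix. Thus the first word survives deletions, and can later be buried under new words.

The letters are $a,b,c,\langle,\rangle,\$$, and we write $s\cdot u$ for $\br\,s\,u$. The non-terminals $D,V,P,Q$ have type $(\T\to\T)\to\T\to\T\to\T$. The grammar $\G_\star$ is
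\begin{align*}
S&\to D\,U\,\e\,\e\qquad\qquad U\,y\to\e\\
D\,f\,x\,y&\to \e\ \mid\ (D\,f\,x\,y)\cdot(D\,f\,x\,y)\ \mid\ f\,y\ \mid\ V\,(D\,f\,x)\,y\,\e\ \mid\ Q\,f\,(c\cdot x)\,y\\
V\,f\,x\,y&\to V\,f\,x\,(a\cdot y)\ \mid\ P\,f\,x\,(c\cdot y)\\
P\,f\,x\,y&\to P\,f\,x\,(b\cdot y)\ \mid\ {\langle}\cdot y\cdot\$\cdot(D\,f\,x\,y)\cdot{\rangle}\cdot y\cdot\$\\
Q\,f\,x\,y&\to Q\,f\,(b\cdot x)\,y\ \mid\ {\langle}\cdot x\cdot\$\cdot(D\,f\,x\,y)\cdot{\rangle}\cdot x\cdot\$ .
\end{align*}
In $D\,f\,x\,y$, the first word is $y$, the second is $x$, and $f$ stores the rest. The only violation is $(x,D\,f\,x)$. So $L_\star=\Lf(\G_\star)$ belongs to $\Front(2,1)$ by Theorem~\ref{th:step2}.

A \emph{label} is a word $b^{t_k}c\cdots b^{t_1}c\,a^n$ with $k\ge1$. The numbers $t_i$ are its \emph{tags}, and $t_k$ is its \emph{head tag}. A \emph{block} with label $\ell$ is a word ${\langle}\ell\$\,w\,{\rangle}\ell\$$, where $w$ is a possibly empty sequence of blocks. We call ${\langle}\ell\$$ its opening \emph{token} and ${\rangle}\ell\$$ its closing token.

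\begin{lemma}\label{lem:blocks}
Every word of $L_\star$ is a sequence of blocks. If a block in it has label $b^tc\,\ell$, where $\ell$ is a label, then that block lies inside a block with label $\ell$.
\end{lemma}
\begin{proof}
The arguments $x,y$ contain no non-terminals, so they denote words. Whenever $D\,f\,x\,y$ is rewritten, each of $x$, $y$ and the words stored in $f$ is empty or is the label of an enclosing block; the rules preserve this invariant. A label with two or more tags is produced only by $Q$, which prefixes $b^tc$ to such a word.
\end{proof}

\subsection{Test trees}

We examine $L_\star$ on words that try out all possible list operations.

\begin{definition}[test tree]
The nodes of the finite tree $T(K,m)$ are the sequences of the following operations on a list of \emph{cells}, starting from the empty list:
\begin{itemize}
\item $\mathrm{push}(t,j)$, for $1\le t\le K$ and $1\le j\le m$, puts a new cell in front;
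\item $\mathrm{pop}$ deletes the second cell;
\item $\mathrm{alias}(t)$, for $1\le t\le K$, gives the second cell a further name.
\end{itemize}
The last two require at least two cells, and no \emph{tag} $t$ may occur twice in a sequence.

A node ending in $\mathrm{push}(t,j)$ or $\mathrm{alias}(t)$ is a \emph{name}, with tag $t$, of the cell concerned. Different push nodes create different cells. A \emph{slot} is a pair $(v,\alpha)$ such that the name $\alpha$ is a prefix of the node $v$ and its cell is in the list of $v$. Two slots $(v,\alpha)$ and $(v',\alpha')$ are \emph{related} if they have the same cell and either $\alpha=\alpha'$ or $v=v'$.
\end{definition}

\subsection{Storing numbers in an infinite tree}

In the rest of this section, graphs and trees have finitely many vertex labels and edge labels. They are \emph{deterministic}: the edges leaving a vertex have distinct labels. The \emph{unfolding} of a graph from a vertex is the tree of finite paths from that vertex. We use the following result.

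\begin{fact}[Caucal~\cite{Caucal}]\label{fact:caucal}
The tree of a safe deterministic scheme is the last member of a sequence $\mathfrak T_0,\dots,\mathfrak T_h$ in which $\mathfrak T_0$ is finite and each $\mathfrak T_{i+1}$ is the unfolding of a deterministic graph that is MSO-definable in $\mathfrak T_i$, on a subset of its nodes.
\end{fact}

We will represent a number by the size of a definable set. Unfolding can change sizes exponentially, so we compare them coarsely.

Fix a nonprincipal ultrafilter on $\mathbb N$; ``almost all'' refers to it. Let $\exp_h$ be the $h$-fold iterate of $n\mapsto2^n$. For sequences of natural numbers, put $(m_i)\preceq(n_i)$ if, for some $h$, $m_i\le\exp_h(n_i)$ for almost all $i$. This is a total preorder, and its classes are called \emph{magnitudes}. The sequences $(\exp_{ji}(1))_i$, for $j=1,2,\dots$, have distinct magnitudes, all above that of the bounded sequences.

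A \emph{point} of a tree is a sequence of nodes, and a \emph{set} is a sequence of finite sets of nodes. A statement about points and sets holds if it holds at almost all indices. Operations are performed, and witnesses chosen, index by index. Write $|X|$ for the magnitude of the sequence of sizes of $X$. Then $|X\cup Y|=\max(|X|,|Y|)$. The \emph{rank} of an MSO formula is its quantifier rank.

\begin{definition}[gauges and links]
A \emph{reader} is an MSO formula $\rho(x,W,B)$. A \emph{gauge} is a pair $g=(p,\rho)$ of a point and a reader. A \emph{reading} of $g$ is a pair of sets with $\rho(p,W,B)$. It is \emph{good} for a magnitude $z$ if $|W|=z$ and $|B|<z$.

A formula $\lambda(x,x',B)$ is a \emph{link} between readers $\rho,\rho'$ if, for \emph{all} points and sets, $\rho(p,W,B_1)$, $\rho'(p',W',B_2)$ and $\lambda(p,p',B_3)$ together imply
\[
\max(|W|,\beta)=\max(|W'|,\beta),\qquad\text{where }\beta=|B_1\cup B_2\cup B_3|.
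\]
We write $(p,\rho)\sim_{z,q}(p',\rho')$ if both gauges have readings good for $z$, and $\lambda(p,p',B)$ holds for some link $\lambda$ between $\rho,\rho'$ and some $B$ with $|B|<z$, where $\rho,\rho',\lambda$ have rank at most $q$. This relation is symmetric.
\end{definition}

Informally, $W$ carries the stored number and $B$ is an error term. A link certifies that two stored numbers agree unless the error is as large as they are.

\begin{definition}[rich tree]
Let $q:\mathbb N\to\mathbb N$ be nondecreasing. A \emph{$q$-implementation} of $T(K,m)$ in a tree assigns distinct magnitudes $z(C)$ to the cells, a point $p_v$ to each node $v$, and a gauge $g(v,\alpha)$ at $p_v$ to each slot. It must satisfy
\[
g(v,\alpha)\sim_{z(C),\,q(t)}g(v',\alpha')
\]
for all related slots, where $C$ is their cell and $t$ is the larger of the tags of $\alpha$ and $\alpha'$. A tree is \emph{rich} if, for a single function $q$, every $T(K,m)$ has a $q$-implementation in it.
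\end{definition}

It is essential that the rank depends only on the tags, and not on $K$ or $m$. The following propositions are proved in Appendices~\ref{app:top} and~\ref{app:descent}.

\begin{proposition}\label{prop:top}
The value tree of any word grammar for $L_\star$ is rich.
\end{proposition}

\begin{proposition}\label{prop:descent}
Let $\mathfrak T$ be the unfolding of a deterministic graph that is MSO-definable in a tree $\mathfrak S$. If $\mathfrak T$ is rich, then so is $\mathfrak S$.
\end{proposition}

The idea behind Proposition~\ref{prop:descent} is that a subtree of an unfolding is determined by a vertex of the graph, while the rest of the tree can supply only boundedly many numbers to readers of a fixed rank. Aliases let us read arbitrarily many cells at one fixed rank. So most cells are stored in a subtree, and hence in the graph.

\begin{proof}[Proof of Theorem~\ref{th:sep}]
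Suppose that a safe word grammar generates $L_\star$. Adding $+$ and $\bot$ creates no violations, so Fact~\ref{fact:caucal} applies to its value tree. By the two propositions, the finite tree $\mathfrak T_0$ is rich. But all sets in a finite tree have the same magnitude, so it has no good readings, a contradiction. The claim about $\Front(m,0)$ now follows from Lemma~\ref{lem:conv}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{When safety restricts word languages}

\begin{corollary}\label{cor:exact}
Let $n\ge2$. If $n=2$ or $d\le1$, then $\Word(n,d)=\Word(n,0)$. Otherwise $\Word(n,d)$ contains a language that has no safe grammar of any order.
\end{corollary}
\begin{proof}
Theorem~\ref{th:graded} and Lemma~\ref{lem:conv} give $\Word(n,1)=\Front(n-1,0)\subseteq\Word(n,0)$, and grammars of order $2$ have degree at most $1$. In the remaining cases, $L_\star\in\Word(3,2)\subseteq\Word(n,d)$.
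\end{proof}

So every order-$(n+1)$ word language is the frontier language of a safe tree grammar if and only if $n\le1$. Safe word languages are those of nondeterministic higher-order pushdown automata~\cite{DG}. Hence no such automaton, of any order, accepts $L_\star$.

\subsection{Trees}

The tree language of $\G_\star$ has no safe grammar, since otherwise Lemma~\ref{lem:conv} would give one for $L_\star$. Order $2$ is optimal here, because grammars of order $1$ are safe. Likewise, no safe scheme generates the value tree of $\G_\star$: we could read its terminal $+$ as choice and obtain a safe grammar for the same trees. This gives another proof of Parys's theorem~\cite{ParysSep} that some order-$2$ scheme is inherently unsafe.

\subsection{Complexity of membership}

Safe word languages lie in NP and in deterministic linear space~\cite{IM,EIM}. By Corollary~\ref{cor:exact}, the same holds for word grammars of degree $1$ and any order. In particular, every grammar for the non-context-sensitive language of~\cite{Uezato} has degree at least $2$.

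\section{Related Work}\label{sec:rel}

The frontier theorem is due to Damm~\cite{Damm} for safe grammars and to Asada and Kobayashi~\cite{AK16,AK20} for arbitrary ones. The techniques in our two transformations come from~\cite{AK20} and~\cite{SW}. What we add is that the transformations can be made to respect degrees, and the consequences of this. Aehlig, de Miranda and Ong~\cite{AMO} proved the case $n=2$ of Corollary~\ref{cor:exact}.

Parys~\cite{ParysSep} separated safe from unsafe \emph{deterministic} schemes, and described the question for nondeterministic word languages as an independent problem. Ong's survey~\cite{Ong} also lists it as open. Our language is modelled on Parys's example, which goes back to~\cite{KNU} and also keeps a stack of earlier values of a number. The principle that a part of a computation can supply only boundedly many numbers is due to him as well~\cite{ParysNum,ParysSep}. His proof analyses the unique run of a deterministic automaton. The tags, aliases and links used here serve to handle grammars that may guess future values in advance.

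Uezato~\cite{Uezato} obtained the first separation for nondeterministic word languages, by constructing a 2-EXPTIME-complete language of order at most $7$. Theorem~\ref{th:sep} lowers the order to $3$. It does not subsume his complexity result, since $L_\star$ is context-sensitive.

\section{Conclusion}\label{sec:conc}

The passage from words to frontiers lowers the order and the degree of a grammar together. It reaches safe grammars from degree $1$, and fails to do so from degree $2$, already at order $3$. We have not determined whether the degrees above $2$ give a strict hierarchy of word languages. The least order of a non-context-sensitive word language, which lies between $4$ and $7$, also remains open.

\appendix

\section{Proof of Theorem~\ref{th:step1}}\label{app:step1}

The bound on the order follows from the definition of $\kappa^\dagger$. A non-ground argument in $\G^\dagger$ is a component of a non-ground argument $u$ of $\G$. Its parameters are components of non-ground parameters $\varphi$ occurring in $u$. Both orders have dropped by exactly one. So a violation in $\G^\dagger$ comes from a violation $(\varphi,u)$, and its parameter has order $\ord(\varphi)-1<d$.

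To compare the languages, interpret $\T$ in both grammars by the lattice of languages, with $\sem{\e}=\{\varepsilon\}$. In $\G$, a letter $a$ denotes $Y\mapsto aY$. In $\G^\dagger$, it denotes $\{a\}$, while $\br$ is concatenation, $\mathit{Or}$ is union, and $\Omega$ is $\emptyset$. By Fact~\ref{fact:adequacy}, it suffices to prove $\sem S=\sem{S_\on}$. We use a logical relation.

A \emph{world} is a sequence $\bar X=(X_1,\dots,X_p)$ of languages with $X_1=\{\varepsilon\}$. We define when a tuple $(g_1,\dots,g_p;h;c_1,\dots,c_{k(\kappa)})$ of elements of $\sem{\kappa^\dagger}$ \emph{represents} $f\in\sem\kappa$ in $\bar X$. In a longer world, the tuple is always padded by $g_i=h$ for $i>p$.
\begin{itemize}
\item If $\ord(\kappa)\le1$, we require $h=\emptyset$ and $f\,\bar Y=\bigcup_i g_iX_i\cup\bigcup_j c_jY_j$ for all $\bar Y$.
\item Otherwise, whenever $(\bar g';h';\bar c')$ represents an argument $f'$ in a world extending $\bar X$, we require that $f\,f'$ be represented in that world by
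\[
\bigl((g_i\,g'_i\,h'\,\bar c')_i;\ \ h\,h'\,h'\,\bar c';\ \ (c_j\,h'\,h'\,\bar c')_j\bigr).
\]
\end{itemize}
Representation persists in longer worlds. By induction on types, it is also preserved by arbitrary joins, including the empty one.

Let $*$ be a generic mode that sends each non-terminal, each parameter, and $\e$ to a fresh variable. Every $t^\mu$ is a substitution instance of $t^*$.

\begin{lemma}\label{lem:fund}
Suppose each non-terminal, each parameter, and $\e$ is given a value and a tuple $(\bar g;h;\bar c)$ representing it in $\bar X$. Read $\varphi_\off$ as the $h$, and $\varphi_j$ as the $c_j$, of $\varphi$. Let $\sem{t^*}_i$ be the value of $t^*$ when each fresh variable is read as the corresponding $g_i$. Then $((\sem{t^*}_i)_i;\sem{t^\off};(\sem{t^j})_j)$ represents $\sem t$ in $\bar X$.
\end{lemma}
\begin{proof}
By induction on $t$. Symbols are immediate. Application to a non-ground argument is the second clause of the definition. If $u$ is ground, then $\sem u=\bigcup_ig'_iX_i$. Substituting this for $Y_1$ in the formula for $\sem s$ replaces $g_i$ by $g_i\cup c_1g'_i$ and shifts the $c_j$, as the translation does. The $\off$ component is $\emptyset\cup c_1\emptyset=\emptyset$.
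\end{proof}

We claim that $(\sem{F_\on};\sem{F_\off};(\sem{F_j})_j)$ represents $\sem F$ in the world $(\{\varepsilon\})$, for every non-terminal $F$. By closure under joins, we may argue by induction on the fixed-point approximants and consider one rule $F\,\bar\varphi\,\bar x\to t$ at a time.

Take represented values for $\bar\varphi$. By persistence, we may assume that they are given in a common world $\bar X$ of length $p$. Write $t^\mu[i]$ for the value of $t^\mu$ when each parameter $\varphi_\on$ is read as the $g_i$ of $\varphi$. Unwinding the definition, we must show two things. First, $t^{\mu_0}$ has value $\emptyset$ when each $\varphi_\on$ is read as the $h$ of $\varphi$. Second, for all values $\bar Y$ of $\bar x$,
\[
\sem t=t^{\mu_\on}[1]\,X_1\ \cup\bigcup_{2\le i\le p}t^{\mu_0}[i]\,X_i\ \cup\ \bigcup_j\sem{t^{\mu_j}}\,Y_j .
\]
Apply Lemma~\ref{lem:fund} in the world $\bar X\bar Y$. Represent $x_j$ by $g_{p+j}=\{\varepsilon\}$ and $\e$ by $g_1=\{\varepsilon\}$, with all their other components empty. Represent the non-terminals by the induction hypothesis. After padding, $\sem{t^*}_i$ is $t^{\mu_\on}[1]$ for $i=1$, is $t^{\mu_0}[i]$ for $2\le i\le p$, and is $\sem{t^{\mu_j}}$ for $i=p+j$. This gives the displayed equation. The value in the first requirement is $\sem{t^\off}$, which is empty by the same lemma.

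For $F=S$, the claim gives $\sem S=\sem{S_\on}$. \qed

\section{Proof of Theorem~\ref{th:step2}}\label{app:step2}

The type $\kappa^\ddagger$ is homogeneous and has the same order as $\kappa$. Every non-ground argument of $\G^\ddagger$ translates an argument of $\G$ and contains only copies of its parameters. This proves the bounds on order and degree. The grammar is clean because $\e$ occurs only in $S'\to\e$.

For closed ground $t$, let $t^\ddagger$ be its translation. Say that a term \emph{yields} $w$ if it generates a tree whose frontier, with $\e$ erased, is $w$. It suffices to show that $t^\ddagger$ yields exactly the nonempty words that $t$ yields.

For closed $\bar u$ and $\beta(x_i)=\lfloor u_i\rfloor$, the translation of $t[\bar u/\bar x]$ is obtained from $t^{\beta,\iota}$ by substituting the translations of $\bar u$ for the copies of $\bar x$. This follows by induction on $t$. Hence the one-step reducts of $(F\,\bar u)^\ddagger$ are exactly the translations of the one-step reducts of $F\,\bar u$. Also,
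\[
(\br\,s\,u)^\ddagger=\mathit{Br}_{\lfloor s\rfloor,\lfloor u\rfloor}\,s^\ddagger\,u^\ddagger .
\]
A nonempty word yielded by $\br\,s\,u$ splits into two nonempty parts, or has an empty left part, or has an empty right part. The second case is possible exactly when $\lfloor s\rfloor=1$, and the third exactly when $\lfloor u\rfloor=1$. These cases match the three kinds of rules for $\mathit{Br}$. Letters and $\e$ are immediate. Each inclusion now follows by induction on the length of the given derivation and, for equal lengths, on $t$. \qed

\section{Proof of Proposition~\ref{prop:top}}\label{app:top}

Let $\mathfrak T$ be the value tree. For a node $x$, let $\mathrm{word}(x)$ be the sequence of letters strictly above $x$. Then $L_\star$ is the set of words of the $\e$-leaves.

\paragraph{Readers.} Let $\rho_t(x,W,B)$, which ignores $B$, express the following.
\begin{enumerate}
\item Some $\e$-leaf lies in the subtree at $x$, and $\mathrm{word}(x)$ ends with $\$$.
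\item Among the tokens of $\mathrm{word}(x)$ with head tag $t$, opening and closing ones alternate, and the first and last are opening.
\item $W$ is the set of $a$-nodes of the last of these tokens.
\end{enumerate}
This is expressible in MSO. By Lemma~\ref{lem:blocks}, (1) and (2) imply that exactly one block with head tag $t$ is open at $x$, namely the one used in (3).

\paragraph{Links.} Since $x$ determines $W$, the formula ``$\rho_t$ selects the same $W$ at $x$ and at $x'$'' is a link between $\rho_t$ and itself.

For $t\ne t'$, consider the formula ``$x=x'$, and the last opening token with head tag $t'$ in $\mathrm{word}(x)$ also has the tag $t$''. Suppose that it holds, and that $\rho_t$ and $\rho_{t'}$ have readings at $x$. By repeated use of Lemma~\ref{lem:blocks}, the open $t'$-block lies inside a block with head tag $t$ and the same number of $a$'s. That block is open at $x$, so it is the one read by $\rho_t$. Thus the formula is a link between $\rho_t$ and $\rho_{t'}$.

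Let $q(t)$ bound the ranks of these readers and links for tags up to $t$.

\paragraph{The implementation.} Fix $K$ and $m$, and choose for the cells $C$ of $T(K,m)$ sequences $(n_i(C))_i$ with distinct unbounded magnitudes $z(C)$. At index $i$, we label cells as follows. The operation $\mathrm{push}(t,j)$ gives its cell $C$ the label $b^tc\,a^{n_i(C)}$, and $\mathrm{alias}(t)$ prefixes $b^tc$ to the label of the second cell.

Define $\mathrm{tour}(v)$ as a concatenation over the children $v'$ of $v$. A pop child contributes $\mathrm{tour}(v')$. Any other child contributes ${\langle}\ell\$\,\mathrm{tour}(v')\,{\rangle}\ell\$$, where $\ell$ is the label it creates.

Let $\ell_1,\dots,\ell_k$ be the labels in the list of $v$, and put $\ell_{k+1}=\ell_{k+2}=\varepsilon$. By induction from the leaves, $\mathrm{tour}(v)$ is yielded by $D\,f\,\ell_2\,\ell_1$, where $f=D\,(\cdots(D\,U\,\ell_{k+2})\cdots)\,\ell_3$ (and $f=U$ if $k=0$). So the tour of the root is in $L_\star$.

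Choose a path of $\mathfrak T$ to an $\e$-leaf with this word. Let $p_v$ be a node of the path whose word is the prefix preceding $\mathrm{tour}(v)$. For a slot $(v,\alpha)$ with tag $t$, put $g(v,\alpha)=(p_v,\rho_t)$.

Tags are not repeated along a branch of $T(K,m)$, so blocks with the same head tag are not nested. Hence this gauge reads the opening token of $\alpha$, and with $B=\emptyset$ the reading is good for $z(C)$. Slots with the same name satisfy the first link. For two names of one cell at the same node, the label of the later name contains the tag of the earlier one, so the second link holds. \qed

\section{Proof of Proposition~\ref{prop:descent}}\label{app:descent}

Let $\mathfrak T$ be the unfolding of the graph $G$, which is definable in $\mathfrak S$. Let $\pi$ map each path to its last vertex, and let $\Delta$ be the number of edge labels of $G$. The subtree of $\mathfrak T$ at $s$ is isomorphic to the unfolding from $\pi(s)$. A node is \emph{inside} $s$ if it lies in that subtree, and \emph{outside} $s$ otherwise. Once $s$ is fixed, $X_{\rm in}$ and $X_{\rm out}$ denote the two parts of a set $X$.

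We use two standard facts about MSO.
\begin{itemize}
\item \emph{Composition} (see~\cite{Mak}). There are finitely many rank-$q$ types with given free variables, and each is definable. The rank-$q$ type of a tree with parameters is determined by the rank-$q$ types of its parts inside and outside $s$, where the outside part records the position and label of the edge to $s$.
\item \emph{Unfolding}~\cite{CW}. For each MSO sentence $\theta$ there is an MSO formula $\hat\theta(y)$ that holds at a vertex of a graph exactly when the unfolding from that vertex satisfies $\theta$.
\end{itemize}
Finiteness of a set of nodes is MSO-definable in our trees, by K\"onig's lemma.

Throughout, $f$ is a nondecreasing function with $f(q)\ge q$ that bounds the growth of rank in the constructions of Sections~\ref{app:basic} and~\ref{app:proj}. It depends only on the signatures and on the definition of $G$.

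\subsection{Basic lemmas}\label{app:basic}

\begin{lemma}\label{lem:basic}
Let $g\sim_{z,q}g'$.
\begin{enumerate}
\item Every reading $(W,B)$ of $g$ with $|B|<z$ has $|W|=z$. Consequently, $g$ determines $z$.
\item If also $g'\sim_{z,q}g''$, then $g\sim_{z,f(q)}g''$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply the link to $(W,B)$ and a good reading of $g'$. It gives $\max(|W|,\beta)=z$ with $\beta<z$, so $|W|=z$. If $g$ were also linked with some magnitude $z'>z$, then its reading good for $z$ would have $|W|=z'$, which is absurd.

(2) Let $\lambda,\lambda'$ be the two links, and let $\rho'$ be the reader of $g'$. Let $\lambda''(x,x'',B)$ say that there are $x'$, a finite $W'$, and $B_1,B_2,B_3\subseteq B$ with
\[
\lambda(x,x',B_1),\qquad\rho'(x',W',B_2),\qquad\lambda'(x',x'',B_3).
\]
Chaining the two link equations shows that $\lambda''$ is a link. It holds at the given points with $B$ the union of three sets of magnitude less than $z$.
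\end{proof}

\begin{lemma}[few numbers lie outside]\label{lem:out}
For every $q$ there is $r(q)$ such that each point $s$ has a set $\mathrm{Out}_q(s)$ of at most $r(q)$ magnitudes with the following property. If $g\sim_{z,q}g'$, the point of $g$ is inside $s$, and $z\notin\mathrm{Out}_q(s)$, then $g$ has a reading $(W,B)$ good for $z$ with $|W_{\rm out}|<z$.
\end{lemma}
\begin{proof}
For each rank-$q$ type $\sigma$ of a pair of finite sets outside $s$, take at each index the least total size of such a pair, or $0$ if there is none. Let $z_\sigma$ be the magnitude of this sequence, and let $\mathrm{Out}_q(s)$ consist of all $z_\sigma$.

Take a good reading of $g$, and let $\sigma$ be the type of its outside part. Then $z_\sigma\le z$, and so $z_\sigma<z$. Replace the outside part by a smallest pair of type $\sigma$. By composition, the result is again a reading. It has $|W_{\rm out}|<z$ and $|B|<z$, and it is good by Lemma~\ref{lem:basic}(1).
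\end{proof}

A reader is \emph{local} if it says that $W$ and $B$ are inside $x$ and that the subtree at $x$ satisfies some formula $\phi(W,B)$.

\begin{lemma}[localisation]\label{lem:local}
Let $(p_1,\rho_1)\sim_{z,q}(p_0,\rho_0)$, with $p_1$ inside $s$ and $p_0$ outside $s$. Suppose $(p_1,\rho_1)$ has a reading $(W,B_1)$ good for $z$ with $|W_{\rm out}|<z$. Then $(s,\rho)\sim_{z,f(q)}(p_0,\rho_0)$ for some local reader $\rho$.
\end{lemma}
\begin{proof}
Let $\lambda(p_1,p_0,B_2)$ witness the link, and put $B=B_1\cup B_2$. Then $(p_1,p_0,W,B)$ satisfies the formula
\[
\chi(x_1,x_0,W,B):\quad\exists B_1,B_2\subseteq B.\ \rho_1(x_1,W,B_1)\wedge\lambda(x_1,x_0,B_2).
\]
At the rank of $\chi$, let $\tau$ be the type of the inside part with $(p_1,W_{\rm in},B_{\rm in})$. Let $\sigma$ be the type of the outside part with $(p_0,W_{\rm out},B_{\rm out})$.

Let $\rho(x,W',B')$ say that $W',B'$ are inside $x$ and that, together with some node inside $x$, they realise $\tau$ in the subtree at $x$. Let $\lambda'(x,x_0,B'')$ say that $x_0$ and some $W^\circ,B^\circ\subseteq B''$ lie outside $x$ and realise $\sigma$ there.

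We check that $\lambda'$ is a link. Suppose that $\rho(\tilde s,W',B')$, $\lambda'(\tilde s,\tilde p_0,B'')$ and $\rho_0(\tilde p_0,W_0,B_0)$ hold, and put $\beta=|B'\cup B''\cup B_0|$. By composition, $\chi(\tilde p_1,\tilde p_0,W'\cup W^\circ,B'\cup B^\circ)$ holds for some $\tilde p_1$. Since $\lambda$ is a link,
\[
\max(|W'\cup W^\circ|,\beta)=\max(|W_0|,\beta).
\]
As $|W^\circ|\le\beta$, we may drop $W^\circ$, which gives the link equation.

Finally, $(W_{\rm in},B_{\rm in})$ is a reading of $(s,\rho)$ good for $z$, and $\lambda'(s,p_0,W_{\rm out}\cup B_{\rm out})$ holds with a set of magnitude less than $z$.
\end{proof}

Let $\mathrm{Num}_q(s)$ be the set of magnitudes $z$ for which there are gauges $g\sim_{z,q}g'$ such that either the point of $g$ is $s$, or the point of $g$ is inside $s$ and that of $g'$ is outside $s$.

\begin{lemma}[few numbers cross an edge]\label{lem:cross}
For every $q$ there is $\gamma(q)$ such that $\mathrm{Num}_q(s)$ has at most $\gamma(q)$ elements, for every point $s$.
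\end{lemma}
\begin{proof}
Let $z\in\mathrm{Num}_q(s)\setminus\mathrm{Out}_q(s)$. By Lemmas~\ref{lem:out} and~\ref{lem:local}, some gauge at $s$ takes part in a relation $\sim_{z,f(q)}$. By Lemma~\ref{lem:basic}(1), its reader determines $z$. Up to equivalence, there are finitely many readers of rank at most $f(q)$.
\end{proof}

\subsection{Lemmas for projection}\label{app:proj}

The \emph{meet} of some nodes is their deepest common ancestor. Let $X^\wedge$ be the closure of a finite set $X$ under meets, so that $\#X^\wedge\le2\,\#X$.

\begin{lemma}[lifting]\label{lem:lift}
For every formula $\phi(W,B)$ there are a formula $\phi^\flat(y,Y,Z)$ and a constant $h$ with the following properties, for all finite sets $Y,Z$ of vertices.
\begin{enumerate}
\item $\phi^\flat(y,Y,Z)$ holds in $G$ exactly when the unfolding from $y$ has finite sets $W,B$ with $\phi(W,B)$, $\pi(W^\wedge)\subseteq Y$ and $\pi(B^\wedge)\subseteq Z$.
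\item In that case, $W$ and $B$ can be chosen with $\#W\le2^{h\,\#Y}$ and $\#B\le2^{h\,\#Z}$.
\end{enumerate}
The formula $\phi$ may mention additional unary predicates on $G$, and $h$ does not depend on their interpretation.
\end{lemma}
\begin{proof}
Regard $Y$ and $Z$ as vertex labels. The condition on $W,B$ in (1) is then an MSO formula $\theta(W,B)$ on the unfolding. The unfolding theorem, applied to $\exists W\exists B\,\theta$, gives $\phi^\flat$.

For (2), choose a solution of $\theta$ with $\#W+\#B$ least. Suppose $s,s'\in W^\wedge$, where $s'$ is strictly below $s$ and $\pi(s)=\pi(s')$. Suppose also that their subtrees, with $W$ and $B$, have the same type at the rank of $\theta$. The two labelled subtrees are isomorphic, so we can replace the contents of $W,B$ inside $s$ by their contents inside $s'$. By composition, $\theta$ still holds. The set $B$ does not grow. The set $W$ shrinks, because $s\in W^\wedge$ implies that $W$ has an element inside $s$ and outside $s'$. This contradicts minimality.

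So chains in $W^\wedge$ have length at most $\#Y$ times the number of types. Being closed under meets, $W^\wedge$ forms a tree of degree at most $\Delta$. This bounds $\#W$, and the same argument bounds $\#B$.
\end{proof}

Formulas on $G$ translate into formulas on $\mathfrak S$, and we identify them with their translations.

\begin{lemma}[projection]\label{lem:proj}
Each local reader $\rho$ on $\mathfrak T$ has an associated reader $\rho^\flat$ on $\mathfrak S$ such that, for local $\rho$ and $\rho'$,
\[
(s,\rho)\sim_{z,q}(s',\rho')\quad\text{implies}\quad(\pi(s),\rho^\flat)\sim_{z,f(q)}(\pi(s'),\rho'^\flat).
\]
\end{lemma}
\begin{proof}
Let $\rho$ be given by $\phi$. Let $\rho^\flat(y,Y,Z)$ say that $\phi^\flat(y,Y,Z)$ holds and that $\phi^\flat(y,Y',Z)$ fails for every proper subset $Y'$ of $Y$. We first show:
\begin{quote}
$(*)$ For every point $\tilde s$ and every reading $(Y,Z)$ of $(\pi(\tilde s),\rho^\flat)$, the gauge $(\tilde s,\rho)$ has a reading $(W,B)$ with $|W|=|Y|$ and $|B|\le|Z|$.
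\end{quote}
Lemma~\ref{lem:lift} gives a reading with $|W|\le|Y|$ and $|B|\le|Z|$. Minimality of $Y$ forces $\pi(W^\wedge)=Y$, so $|Y|\le|W|$.

Next we find a good reading of $(\pi(s),\rho^\flat)$. Take a reading $(W,B)$ of $(s,\rho)$ good for $z$, and put $Z=\pi(B^\wedge)$. Then $|Z|<z$, and some $Y\subseteq\pi(W^\wedge)$ makes $(Y,Z)$ a reading. By $(*)$ and Lemma~\ref{lem:basic}(1), $|Y|=z$. The same applies to $(s',\rho')$.

Let $\lambda$ be the given link. Let $\lambda^\flat(y,y',Z)$ say that $\mathfrak T$ has nodes $x,x'$ and a finite set $B$ with
\[
\pi(x)=y,\qquad\pi(x')=y',\qquad\lambda(x,x',B),\qquad\pi(B^\wedge)\subseteq Z .
\]
This is a formula by Lemma~\ref{lem:lift}, applied at the initial vertex of $G$ with $\{y\}$ and $\{y'\}$ as additional predicates. (That vertex is definable, like every node of a deterministic tree.) The lemma also lets us choose $B$ with $|B|\le|Z|$.

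Given such $x,x',B$, lift readings at $y$ and $y'$ to readings at $x$ and $x'$ by $(*)$. The first components keep their magnitudes, and no error term grows in magnitude. So the link equation for $\lambda$ implies the one for $\lambda^\flat$. Finally, if $\lambda(s,s',B)$ holds with $|B|<z$, then $\lambda^\flat(\pi(s),\pi(s'),\pi(B^\wedge))$ holds with $|\pi(B^\wedge)|<z$.
\end{proof}

\subsection{Key lemma}

Let $\mathfrak T$ be rich with rank function $q$. Put $N=r(q(1))+1$, and note that $N$ does not depend on any test tree. Given $K$ and $m$, we will implement $T(K,m)$ in $\mathfrak S$.

For $0\le t\le K$ and $1\le i\le N$, write $[t,i]=1+tN+i$. These tags are distinct and differ from $1$. Choose
\[
\hat K=1+(K+1)N,\qquad\hat m>\max\bigl(m,\ (\Delta+1)\,\gamma(q(\hat K))\bigr),
\]
and fix a $q$-implementation of $\hat T=T(\hat K,\hat m)$ in $\mathfrak T$. For a node $v$ of $\hat T$, let $s(v)$ be the meet of the points $p_u$ over all $u$ extending $v$, including $v$. If $v'$ extends $v$, then $s(v')$ is inside $s(v)$.

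\begin{lemma}[separating two children]\label{lem:cut}
Let $v$ be a node of $\hat T$ in which the tag $t\le\hat K$ does not occur. Then $v$ has push children $v^+,v^-$ with tag $t$ such that $p_{v^-}$ is outside $s(v^+)$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_{\hat m}$ be the push children with tag $t$. Choose $v^+$ among them so that $s=s(v^+)$ has maximal depth. Suppose that every $p_{v_j}$ is inside $s$. For each $j$ we find a cell $C_j$, created at or below $v_j$, whose magnitude lies in $\mathrm{Num}_{q(\hat K)}(s')$, where $s'$ is $s$ or a child of $s$.

If $p_{v_j}=s$, take the cell created by $v_j$. Otherwise $p_{v_j}$ is inside a child $s'$ of $s$. Since $s(v_j)$ is no deeper than $s$, some node extending $v_j$ has its point outside $s'$. Hence there are a node $u$ extending $v_j$ and a child $u'$ of $u$ such that exactly one of $p_u,p_{u'}$ is inside $s'$. Let $C_j$ be the first cell in the list of $u$. It was created at or below $v_j$. No operation deletes the first cell, so $C_j$ is also in the list of $u'$. The push node creating $C_j$ therefore gives related slots at $u$ and $u'$, and $z(C_j)\in\mathrm{Num}_{q(\hat K)}(s')$.

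The $\hat m$ cells $C_j$ have distinct magnitudes. This contradicts Lemma~\ref{lem:cross} and the choice of $\hat m$.
\end{proof}

Let $w$ be a node of $\hat T$ that uses no tag of the form $[t,i]$, for a given $i$. The pair $(w,i)$ determines a \emph{copy} of $T(K,m)$ in $\hat T$. It sends $v$ to the node $\hat v$ obtained by appending the operations of $v$ to $w$, with each tag $t$ changed to $[t,i]$. The list of $\hat v$ is a copy of the list of $v$, followed by the list of $w$. So names and slots are sent to names and slots, and related slots stay related.

For each $v$, apply Lemma~\ref{lem:cut} to $\hat v$ with the tag $[0,i]$, and put $s_v=s(\hat v^+)$. Let $q_0(t)=q(1+(t+1)N)$. Call a slot $(v,\alpha)$ with tag $t$ \emph{localised} in the copy if, for some local reader $\rho$,
\[
(s_v,\rho)\sim_{z,\,f^3(q_0(t))}g(\hat v,\hat\alpha),
\]
where $z$ is the magnitude of the cell of $\hat\alpha$.

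\begin{lemma}[key lemma]\label{lem:key}
There is a copy in which every slot is localised.
\end{lemma}
\begin{proof}
Suppose not. Let $w_1$ be the root. For $i=1,\dots,N$, choose a slot $(v_i,\alpha_i)$ that is not localised in the copy $(w_i,i)$, and put $w_{i+1}=\hat v_i^+$ and $s_i=s(w_{i+1})$. The node $w_{i+1}$ uses only tags $[t,i']$ with $i'\le i$, so the next copy is defined. Also, $s_N$ is inside every $s_i$.

Let $C_i$ be the cell of $\hat\alpha_i$. These $N$ cells are distinct, since they are created in different copies. A copy never deletes a cell that existed before it. So all $C_i$ are in the list of $w_{N+1}$, and none of them is first. By the choice of $N$, there is an $i$ with $z=z(C_i)\notin\mathrm{Out}_{q(1)}(s_N)$.

From $w_{N+1}$, pop until $C_i$ is second, and then perform $\mathrm{alias}(1)$. This gives a node $u$ that is a name of $C_i$ with tag $1$. Its point is inside $s_N$, and $g(u,u)\sim_{z,q(1)}g(u,u)$. By Lemma~\ref{lem:out}, $g(u,u)$ has a good reading whose first component has magnitude less than $z$ outside $s_N$, and hence also outside $s_i$.

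Let $t$ be the tag of $\alpha_i$. Consecutive slots in the sequence
\[
(u,u),\qquad(u,\hat\alpha_i),\qquad(\hat v_i^-,\hat\alpha_i),\qquad(\hat v_i,\hat\alpha_i)
\]
are related, so their gauges are linked with rank $q_0(t)$. By Lemma~\ref{lem:basic}(2), the first and third gauges are linked with rank $f(q_0(t))$. The point of the first is inside $s_i$, and that of the third is outside $s_i$. Lemma~\ref{lem:local} gives a local gauge at $s_i$ linked to the third with rank $f^2(q_0(t))$. By Lemma~\ref{lem:basic}(2) again, it is linked to the fourth with rank $f^3(q_0(t))$. So $(v_i,\alpha_i)$ is localised, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Take the copy given by Lemma~\ref{lem:key}, and let $(s_v,\rho_{v,\alpha})$ be the local gauge of the slot $(v,\alpha)$. Give each cell of $T(K,m)$ the magnitude of its copy. Give each node $v$ the point $\pi(s_v)$ of $\mathfrak S$, and each slot $(v,\alpha)$ the reader $\rho_{v,\alpha}^\flat$.

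Consider two related slots with larger tag $t$. Their copies are related in $\hat T$. By two applications of Lemma~\ref{lem:basic}(2), their local gauges are linked with rank $f^5(q_0(t))$. By Lemma~\ref{lem:proj}, their gauges in $\mathfrak S$ are linked with rank $q'(t)=f^6(q_0(t))$. We thus have a $q'$-implementation of $T(K,m)$ in $\mathfrak S$. The function $q'$ depends on neither $K$ nor $m$, so $\mathfrak S$ is rich.
\end{proof}

\end{document}
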